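\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Subsets of $\PP^N$ with no five points on a plane or on a solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{51E22, 51E20, 94B65}

\begin{abstract}
Over every finite field $\F_q$ we construct $q^{2N/3-O(1)}$ points of $\PP^N$ with no five on a plane, and $q^{6N/17-O(1)}$ points with no five on a solid. The earlier exponents for general $q$ were $N/2$ and $N/3$. The second set gives linear codes of length $n$, distance $6$ and redundancy $\frac{17}{6}\log_q n+O(1)$, which improves Dumer's $3\log_q n$ for all $q\ge 5$. We also lower the redundancy coefficient of linear codes over large fields at distance $8$ and, in small characteristic, at every larger even distance.
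\end{abstract}

\maketitle

\section{Introduction}

This paper is about large subsets of $\PP^N$ over $\F_q$ that have few points on every subspace of a given small dimension. A set is {\em $k$-general} if any $k$ or fewer of its points are linearly independent. Thus the $3$-general sets are the {\em caps}, a $4$-general set has no four points on a plane, and a $5$-general set has no five points on a solid. Van de Voorde and Voloch \cite{VV} recently found $4$-general sets of size $2q+1$ in $\PP^4$ when $3$ is not a square in $\F_q$. Theirs is the first of the cases that lie between caps and arcs. In a few of these cases the order of magnitude of the largest set is known (see \cite{Pav}), but in general even the exponent of $q$ is not. We improve this exponent in several cases.

The points of a $k$-general set of size $n$ in $\PP^N$ are the columns of a parity check matrix of a linear code of length $n$, redundancy at most $N+1$ and minimum distance at least $k+1$. So the problem is also that of finding the least redundancy of a long linear code of given distance. To compare constructions, we say that a family of sets has {\em coefficient} $c$ if it places $q^{m-o(m)}$ points in dimension $N=cm+o(m)$ for infinitely many $m$. A smaller coefficient is better.

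We recall the best published coefficients that we know of; see \cite[Section II]{YD} for the history. Let $p$ be the characteristic. For $q\ge k$, both BCH codes and the Varshamov bound give $k$-general sets with coefficient $k-1$. Products of elliptic quadrics give caps with coefficient $3/2$, and the published improvements on this vanish as $q$ grows. Dumer \cite{Dum} obtained $7/3$ for $k=4$ and $3$ for $k=5$, for all $q$. For $k=5$, smaller values were known only for $q\le 4$. Yekhanin and Dumer \cite{YD} obtained $k-2+1/(k-1)$ when $p>k-2$. Yekhanin \cite{Yek} has since reached the redundancy coefficient $k-2$, but with nonlinear codes, which do not give point sets. For sets with no five points on a plane, Ihringer and Verstra\"ete \cite{IV} obtained $(1+o(1))q^{(N-1)/2}$ points as $q\to\infty$, which corresponds to the coefficient $2$.

We prove the following.

\begin{Theorem}
\label{thm:main}
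Let $q$ be a prime power and $m$ a positive integer.
\begin{enumerate}
\item[(a)] If $4\mid m$, then $\PP^{3m/2+2}$ contains a cap of size $q^m$ with no five points on a plane.
\item[(b)] If $6\mid m$, then $\PP^{17m/6+1}$ contains a $5$-general set of size $q^m$.
\item[(c)] Suppose that $12\mid m$ and, if $p=3$, that $(q+2)!\mid m$. Then $\PP^{17m/4+4}$ contains a $6$-general set of size $q^m$, and $\PP^{19m/4+3}$ contains a $7$-general set of size $q^m$.
\item[(d)] If $k\ge 3$ is odd, $m\ge k-1$ is even and $N=(k-\frac32)m+\binom k2+2$, then $\PP^N$ contains a $k$-general set of size at least $q^m/2$.
\end{enumerate}
\end{Theorem}

The sets in (a), (b) and (c) are explicit. The dimensions do not depend on $q$, so the theorem also applies to a fixed space over a growing field, except for (c) when $p=3$. For example, (a) gives $q^4$ points in $\PP^8$, where \cite{IV} gives about $q^{7/2}$. The table lists the coefficients that are improved. In the rows on $k$-general sets we assume $q\ge k$.

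\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
condition & characteristic & earlier & Theorem \ref{thm:main}\\ \hline
no five points on a plane & any & $2$ & $3/2$\\
$5$-general & any & $3$ & $17/6$\\
$6$-general & $p\le 3$ & $5$ & $17/4$\\
$7$-general & $p\ge 7$ & $31/6$ & $19/4$\\
$7$-general & $p\le 5$ & $6$ & $19/4$\\
$k$-general, $k\ge 9$ odd & $p\le k-2$ & $k-1$ & $k-3/2$
\end{tabular}
\end{center}

In terms of codes, (b) and (c) give linear codes over $\F_q$ with parameters
\[
[\,q^m,\ \ge q^m-\tfrac{17}{6}m-2,\ \ge 6\,]\qquad\text{and}\qquad [\,q^m,\ \ge q^m-\tfrac{19}{4}m-4,\ \ge 8\,].
\]
Their coefficients are also smaller than the values $3$ and $5$ of the nonlinear codes in \cite{Yek}. Part (d) shows that linear codes beat BCH codes at every even distance $d\ge4$, over every field with $q\ge d-1$. The linear codes of \cite{YD} do this only for $p>d-3$.

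\begin{Remark}
\label{rem:upper}
The coefficient in (a) cannot be lowered without also lowering the coefficient $3/2$ for caps. Indeed, let $\calX$ have at least five points, no five on a plane. Then no line contains four points of $\calX$, and no point of $\calX$ lies on two trisecants. Removing one point from each trisecant leaves a cap of size at least $\frac23|\calX|$.

For a $k$-general set $\calX$ and $t=\lfloor k/2\rfloor$, the linear combinations of $t$ of its points with nonzero coefficients are all different, so
$$(q-1)^t\binom{|\calX|}{t}\le q^{N+1}.$$
Every coefficient is therefore at least $\lfloor k/2\rfloor$, and we do not reach this bound. We also obtain nothing new for $k=4$. In particular, we do not narrow the gap in \cite{VV} between $2q+1$ and about $\sqrt2\,q^{3/2}$ for $4$-general sets in $\PP^4$.
\end{Remark}

\section{Proof of main result}
\label{sec:main}

Throughout, $V$ is a vector space of dimension $m$ over $\F_q$. Lines and planes in $V$ are affine subspaces over $\F_q$, and polynomials on $V$ are polynomials in its $\F_q$-coordinates. For a map $f$ from $V$ to an $\F_q$-vector space of dimension $n$, we put
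$$\calX(f)=\{(1,x,f(x))\mid x\in V\}\subset\PP^{m+n}.$$
This set has $q^m$ points.

A {\em relation of size $w\ge1$} consists of distinct points $x_1,\dots,x_w\in V$ and nonzero scalars $\lambda_1,\dots,\lambda_w\in\F_q$. We write
$$\Lambda(f)=\sum_{i=1}^w\lambda_if(x_i),$$
and say that the relation {\em kills} $f$ if $\Lambda(f)=0$. It has {\em order $e$} if it kills every polynomial of degree at most $e$. So $\calX(f)$ is $k$-general if and only if no relation of order $1$ and size at most $k$ kills $f$.

A relation of order $e$ has size at least $e+2$. This is because some product of $w-1$ affine functions vanishes at $x_2,\dots,x_w$ but not at $x_1$.

\medskip

Our main tool is a map that has many different degrees on every line, but few coordinates. Let $K$ be a finite field containing $\F_q$, let $1\le a\le b$, and let $V=(K^a)^h$. Write $x\in V$ in blocks as $x=(x^{(1)},\dots,x^{(h)})$, and put $x^{(j)}=0$ for $j<1$ and for $j>h$. For each $e$ with $a\le e\le b$, choose a form $\nu_e\colon K^a\to K$ of degree $e$ whose only zero is $0$. One can take the norm from the extension of $K$ of degree $e$, restricted to a subspace of dimension $a$. Define $R_{a,b}\colon V\to K^{h+b-a}$ by its coordinates
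\begin{equation}
\label{eq:R}
R_j(x)=\nu_a(x^{(j)})+\nu_{a+1}(x^{(j-1)})+\dots+\nu_b(x^{(j+a-b)}),\qquad 1\le j\le h+b-a.
\end{equation}

\begin{Proposition}
\label{prop:lines}
A relation of order $a-1$ and size at most $b+1$ whose points are collinear does not kill $R_{a,b}$.
\end{Proposition}

\begin{proof}
Write the line as $x=u+tv$, with $t\in\F_q$ and $v\ne0$. Let $i$ be the least index with $v^{(i)}\ne0$. For $a\le e\le b$, consider
$$R_{i+e-a}(u+tv)=\sum_{e'=a}^b\nu_{e'}\bigl(u^{(i+e-e')}+tv^{(i+e-e')}\bigr)$$
as a polynomial in $t$. The terms with $e'>e$ are constant, by the choice of $i$. The terms with $e'<e$ have degree less than $e$. In the term with $e'=e$, the coefficient of $t^e$ is $\nu_e(v^{(i)})\ne0$. So this polynomial has degree exactly $e$.

Suppose that the relation kills $R_{a,b}$. It kills $1,t,\dots,t^{a-1}$ by hypothesis, so by induction on $e$ it kills $t^e$ for all $e\le b$. It then has order $b$, and hence size at least $b+2$, a contradiction.
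\end{proof}

We next show how to force a short relation onto a line. The first step uses the standard lower bound for the rank of a linearised polynomial. It is the argument behind the rank-metric codes of Delsarte \cite{Del} and their symmetric versions \cite{Sch}.

\begin{Proposition}
\label{prop:quadratic}
Let $k\ge3$, and let $\ell\ge\max(m,k-1)$ be such that $\ell+k$ is odd. There is a map $Q_k\colon V\to\F_q^{(k-2)\ell/2}$ such that every relation of order $1$ and size at most $k$ that kills $Q_k$ has order $2$.
\end{Proposition}

\begin{proof}
Identify $V$ with a subspace of $F=\F_{q^\ell}$. Let $J$ be the set of integers from $(\ell-k+3)/2$ to $(\ell+k-3)/2$. It consists of $k-2$ consecutive integers between $1$ and $\ell-1$, and it is invariant under $j\mapsto\ell-j$. Put
$$Q_k(x)=\bigl(x^{1+q^j}\bigr)_{j\in J,\ j\le\ell/2}.$$
An entry with $j<\ell/2$ has $\ell$ coordinates over $\F_q$. An entry with $j=\ell/2$ lies in $\F_{q^{\ell/2}}$, so it has $\ell/2$ coordinates. This makes $(k-2)\ell/2$ coordinates in all.

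Take a relation of order $1$ and size $w\le k$ that kills $Q_k$, and let $S_j=\Lambda(x^{1+q^j})$, with $j$ read modulo $\ell$. Since $S_{\ell-j}=S_j^{q^{\ell-j}}$, we have $S_j=0$ for all $j\in J$. With $\Tr$ the trace from $F$ to $\F_q$, define the $\F_q$-linear map $T\colon F\to F$ by
$$T(y)=\sum_{i=1}^w\lambda_ix_i\Tr(x_iy)=\sum_{j=0}^{\ell-1}S_jy^{q^j}.$$
If $j_0=1+\max J$, then $T(y)=P(y^{q^{j_0}})$, where
$$P(Y)=\sum_{j=0}^{\ell-k+1}S_{j_0+j}Y^{q^j}.$$
If $T\neq0$, then $P$ is nonzero and has at most $q^{\ell-k+1}$ roots, so $T$ has rank at least $k-1$.

We now bound the rank from above. Give $\F_q^w$ the nondegenerate bilinear form
\begin{equation}
\label{eq:form}
\langle\alpha,\beta\rangle=\sum_{i=1}^w\lambda_i\alpha_i\beta_i.
\end{equation}
Let $\one=(1,\dots,1)$ and $\varepsilon(y)=(\Tr(x_1y),\dots,\Tr(x_wy))$. As the relation has order $1$, the vector $\one$ and all the vectors $\varepsilon(y)$ lie in the hyperplane $\one^\perp$. The restriction of \eqref{eq:form} to this hyperplane has $\one$ in its radical, so it has rank at most $w-2$. We have
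$$\Tr(zT(y))=\langle\varepsilon(y),\varepsilon(z)\rangle,$$
and the trace form is nondegenerate, so $T$ has rank at most $w-2\le k-2$.

Hence $T=0$. The relation therefore kills $x\mapsto\Tr(xy)\Tr(xz)$ for all $y,z\in F$, and these functions span the quadratic forms on $V$.
\end{proof}

\begin{Proposition}
\label{prop:span}
The points of a relation of order $2$ and size $w$ span an affine subspace of dimension at most $w/2-1$.
\end{Proposition}

\begin{proof}
Let $r$ be this dimension. The vectors $(f(x_1),\dots,f(x_w))$, with $f$ an affine function, form a subspace of $\F_q^w$ of dimension $r+1$. The relation kills the product of any two affine functions, so this subspace is contained in its orthogonal complement for \eqref{eq:form}. Thus $2(r+1)\le w$.
\end{proof}

So a relation of order $2$ and size at most $5$ lies on a line. For sizes $6$ and $7$ we also need a cubic map. The restriction on the degree of the field extension in the next proof follows an idea of \cite{YD}.

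\begin{Proposition}
\label{prop:cubic}
Let $m$ be as in Theorem \ref{thm:main}(c). Identify $V$ with a subspace of $\F_{q^{m+1}}$, and put $C(x)=x^3$ if $p\ne3$ and $C(x)=x^{q+2}$ if $p=3$. If a relation of order $2$ and size at most $7$ kills $C$, then it has order $3$ and its points are collinear.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:span}, the points lie in a plane $x=u+sv+tv'$, where $s,t\in\F_q$ and $v,v'$ are independent over $\F_q$. Put $z=v'/v$, and put $\phi_j=\Lambda(s^{3-j}t^j)\in\F_q$ for $0\le j\le3$. The degree of $z$ over $\F_q$ divides $m+1$ and is not $1$. By the conditions on $m$, it is at least $5$, and it is greater than $q+2$ if $p=3$.

Since $x^q=u^q+sv^q+t(v')^q$, in both cases $C$ restricts to a cubic polynomial in $s,t$. The relation kills its terms of degree at most $2$. So $\Lambda(C)=0$ becomes
\begin{align*}
\phi_0+3\phi_1z+3\phi_2z^2+\phi_3z^3&=0 &&\text{if }p\ne3,\\
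\phi_0+\phi_1(2z+z^q)+\phi_2(z^2+2z^{q+1})+\phi_3z^{q+2}&=0 &&\text{if }p=3.
\end{align*}
In each equation, the powers of $z$ that occur are independent over $\F_q$. So all the $\phi_j$ vanish, and the relation has order $3$.

Suppose that the points are not collinear. Take any line in the plane, given by an affine equation $g=0$. The points $x_i$ off this line, with the scalars $\lambda_ig(x_i)$, form a relation of order $2$. So every line misses at least four of the points. Now take a line through two of the points. It misses at most five, and the points that it misses are collinear by Proposition \ref{prop:span}. The line through them contains at least four of the points, so it misses at most three. This is a contradiction.
\end{proof}

\begin{Theorem}
\label{thm:general}
Take $K=\F_q$ in \eqref{eq:R}. If $6\mid m$, then $\calX(Q_5,R_{3,4})$ is $5$-general. If $m$ is as in Theorem \ref{thm:main}(c), then $\calX(Q_k,C,R_{4,k-1})$ is $k$-general for $k=6$ and $k=7$.
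\end{Theorem}

\begin{proof}
Let $k\in\{5,6,7\}$, and take a relation of order $1$ and size at most $k$ that kills all the listed maps. It has order $2$ by Proposition \ref{prop:quadratic}. If $k=5$, its points are collinear by Proposition \ref{prop:span}, and this contradicts Proposition \ref{prop:lines} with $(a,b)=(3,4)$. If $k=6$ or $k=7$, it has order $3$ and its points are collinear by Proposition \ref{prop:cubic}. This contradicts Proposition \ref{prop:lines} with $(a,b)=(4,k-1)$.
\end{proof}

For five points on a plane, the map \eqref{eq:R} is enough by itself, provided that we define it over $\F_{q^2}$.

\begin{Theorem}
\label{thm:plane}
Let $K=\F_{q^2}$ and $V=(K^2)^h$. Identify $K^2$ with $\F_{q^4}$ and take $\nu_2(y)=y^{1+q^2}$. Then $\calX(R_{2,3})$ is a cap with no five points on a plane.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:lines}, any four or fewer points of $\calX(R_{2,3})$ that lie over a line of $V$ are independent. Three collinear points would lie over a line of $V$, so the set is a cap.

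Suppose that five of its points lie in an affine plane $\pi$. They do not lie over a line of $V$, so $\pi$ projects bijectively onto a plane $x=u+sv+tv'$ of $V$. We use $s,t\in\F_q$ as coordinates on $\pi$. At the five points, each of the functions
$$R_j(x)=\nu_2(x^{(j)})+\nu_3(x^{(j-1)}),\qquad 1\le j\le h+1,$$
agrees with a polynomial $L_j\in K[s,t]$ of degree at most $1$.

No three of the five points are collinear, so any four of them lie on a pair of lines that misses the fifth. They therefore impose independent conditions on conics. Hence the polynomials in $K[s,t]$ of degree at most $2$ that vanish at all five are the $K$-multiples of one polynomial with coefficients in $\F_q$.

Let $i$ be the least index for which $v^{(i)}$ and $v'^{(i)}$ are not both zero. We may assume that $v^{(i)}\ne0$. Put $z=v'^{(i)}/v^{(i)}\in\F_{q^4}$. The block $x^{(i-1)}$ is constant on $\pi$, so
$$G(s,t)=\frac{R_i(u+sv+tv')-L_i(s,t)}{\nu_2(v^{(i)})}$$
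is a quadratic polynomial over $K$ that vanishes at the five points. Its part of degree $2$ is
$$(s+zt)(s+z^{q^2}t).$$
The coefficient of $s^2$ is $1$, so $G$ has coefficients in $\F_q$. Then $z$ is a root of a quadratic polynomial over $\F_q$, which gives $z^{q^2}=z$. So $(s+zt)^2$ has coefficients in $\F_q$, and since $\F_q$ is perfect, $z\in\F_q$.

After replacing $v'$ by $v'-zv$ and $s$ by $s+zt$, we may assume that $v'^{(i)}=0$ and
$$G=s^2+\alpha s+\beta t+\gamma,\qquad\alpha,\beta,\gamma\in\F_q.$$
If $\beta=0$, the five points lie on at most two lines, which is impossible. So $t=-(s^2+\alpha s+\gamma)/\beta$ at the five points. In particular they have five different values of $s$, and they lie over a curve
$$x(s)=u_0+su_1+s^2u_2,\qquad\text{where } u_1^{(i)}=v^{(i)}\ne0 \text{ and } u_2^{(i)}=0.$$
The polynomial
$$R_{i+1}(x(s))=\nu_2\bigl(u_0^{(i+1)}+su_1^{(i+1)}+s^2u_2^{(i+1)}\bigr)+\nu_3\bigl(u_0^{(i)}+sv^{(i)}\bigr)$$
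has degree at most $4$ in $s$. At five values of $s$ it agrees with the restriction of $L_{i+1}$ to the curve, which has degree at most $2$. So it has degree at most $2$ itself. Its coefficient of $s^4$ is $\nu_2(u_2^{(i+1)})$, so $u_2^{(i+1)}=0$. Its coefficient of $s^3$ is then $\nu_3(v^{(i)})\ne0$, a contradiction.
\end{proof}

For larger odd $k$, we remove the relations left by Proposition \ref{prop:quadratic} with the usual deletion method.

\begin{Theorem}
\label{thm:odd}
Let $k=2r+3$ with $r\ge0$, and let $n=rm+(r+1)k+2$. There is a map $g\colon V\to\F_q^n$ such that $\calX(Q_k,g)$ has a $k$-general subset of size at least $q^m/2$.
\end{Theorem}

\begin{proof}
Call a relation {\em bad} if it has order $1$ and size at most $k$ and kills $Q_k$. By Propositions \ref{prop:quadratic} and \ref{prop:span}, the points of a bad relation lie in $u+\F_qv_1+\dots+\F_qv_r$ for some $u,v_1,\dots,v_r\in V$. Given these vectors, there are at most $q^{r+1}$ choices for each pair $(x_i,\lambda_i)$. So the number of bad relations is at most
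$$q^{(r+1)m}\sum_{w=1}^kq^{(r+1)w}\le2q^{(r+1)(m+k)}.$$
Choose the values of $g$ independently and uniformly at random. Each relation kills $g$ with probability $q^{-n}$. So for some $g$, at most $2q^{m-2}\le q^m/2$ bad relations kill $g$. Delete one point of each of these relations from $V$. The points of $\calX(Q_k,g)$ over the remaining elements form a $k$-general set.
\end{proof}

\paragraph{\bf Proof of Theorem \ref{thm:main}.}
It remains to count coordinates. In Theorem \ref{thm:plane} we have $m=4h$, and $R_{2,3}$ has $2(h+1)$ coordinates over $\F_q$. So $N=3m/2+2$, which proves (a). In Proposition \ref{prop:quadratic}, take $\ell=m$ for odd $k$ and $\ell=m+1$ for $k=6$. The sets of Theorem \ref{thm:general} then lie in dimensions
\begin{align*}
m+\tfrac32m+(\tfrac13m+1)&=\tfrac{17}{6}m+1 &&(k=5),\\
m+2(m+1)+(m+1)+(\tfrac14m+1)&=\tfrac{17}{4}m+4 &&(k=6),\\
m+\tfrac52m+(m+1)+(\tfrac14m+2)&=\tfrac{19}{4}m+3 &&(k=7).
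\end{align*}
This proves (b) and (c). The set of Theorem \ref{thm:odd} lies in dimension
$$m+\tfrac{k-2}{2}m+\tfrac{k-3}{2}m+\tfrac{k-1}{2}k+2=(k-\tfrac32)m+\tbinom k2+2,$$
which proves (d). \qed

\begin{Remark}
\label{rem:origin}
The plan of forcing a relation onto a line, and then excluding it with a norm, comes from \cite{Dum} and \cite{YD}. Sums of forms of different degrees have been used before to bound intersections with lines \cite{FT} and with subspaces \cite{DL}.

For $k=5$, the values $5/2$ for $q=3$ and $17/6$ for $q=4$ are due to Dumer and to Feng et al., respectively (see \cite[Section II]{YD}). In our argument, these are the fields over which a line has too few points to need the forms $\nu_3$ and $\nu_4$, respectively. For $q\ge5$ both forms are needed. Giving each its own coordinates would lead to the coefficient $\frac52+\frac13+\frac14$, which is larger than $3$. The gain comes from the shift of blocks in \eqref{eq:R}, which lets each further degree be added at the cost of a single coordinate.
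\end{Remark}

\end{document}
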